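\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[cor]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LL}{\mathcal{L}}

\numberwithin{equation}{section}

\begin{document}

\title{Two-sided bounds for integral lifts on ${\rm SL}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every element of $\SL_n(\Z/q\Z)$ has a lift $\gamma\in\SL_n(\Z)$ such that both $\gamma$ and $\gamma^{-1}$ have norm $O(q^3(\log q)^7)$, and that the exponent $3$ is best possible for every $n\geq 3$. The lifts come from an explicit parametrization of a Bruhat cell by entries of $\gamma$ and of $\gamma^{-1}$. We also find the worst-case exponent for every exterior power, and we show that Sarnak's covering exponent with respect to volume is $(n+2)/(n+1)$. For the symplectic group we place the worst-case exponent between $2$ and $3$.
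\end{abstract}

\maketitle

\section{Introduction}

\subsection{The lifting problem}
The surjectivity of the reduction map $\SL_n(\Z)\to\SL_n(\Z/q\Z)$ is the first instance of strong approximation. Its quantitative form asks how large a lift of a given residue class has to be. This question comes up in sieving on homogeneous varieties and in the geometry of congruence covers, and it is closely related to the diameter of Ramanujan graphs and the efficiency of quantum gates; see \cite{GN, Sar, Sa}.

The answer depends on how size is measured. For a proper function $h:\SL_n(\R)\to[1,\infty)$ put
\[
\Lambda_h(q)=\max_{x\in \SL_n(\Z/q\Z)}\ \min_{\substack{\gamma\in\SL_n(\Z)\\ \gamma\equiv x\ (\mathrm{mod}\ q)}}h(\gamma),\qquad
\eta(h)=\limsup_{q\to\infty}\frac{\log\Lambda_h(q)}{\log q}.
\]
If the number of $\gamma\in\SL_n(\Z)$ with $h(\gamma)\leq T$ is $T^{\alpha+o(1)}$, the pigeonhole principle gives
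\[
\kappa(h):=\frac{\alpha\,\eta(h)}{n^2-1}\geq 1.
\]
Following Sarnak \cite{Sa}, we call $\kappa(h)$ the covering exponent. When it exceeds $1$, some residue classes are much harder to reach than counting suggests.

We write $s_1(g)\geq\dots\geq s_n(g)$ for the singular values of $g$ and $\|g\|=s_1(g)$ for its operator norm. All implied constants depend only on $n$.

\medskip

\textbf{Example 1:} Let $n=2$ and $h=\|\cdot\|$. Sarnak \cite{Sa} showed that almost all classes have a lift of norm $q^{3/2+o(1)}$, but that for suitable $q$ some classes have only lifts of norm $\gg q^2$. Here $\eta(h)=2$ and $\kappa(h)=4/3$.

\medskip

\textbf{Example 2:} Let $n$ be arbitrary and $h=\|\cdot\|$. Almost all classes have a lift of norm $q^{1+1/n+o(1)}$, by work of Assing and Blomer \cite{AB}, Jana and Kamber \cite{JK}, and Assing, Blomer and Nelson \cite{ABN}. The worst case was settled by Kamber and Varj\'u \cite{KV}, who proved $\Lambda_h(q)=q^{2+o(1)}$. Their lifts have $n-1$ rows of size $q^{1+o(1)}$ and one row of size $q^{2+o(1)}$.

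\medskip

For $n=2$ a matrix and its inverse have the same norm. For $n\geq3$ this fails badly, and the construction in Example 2 gives only $\|\gamma^{-1}\|\leq q^{n+o(1)}$. The inverse matters as soon as one conjugates by $\gamma$, passes to a dual basis, or measures distances in the symmetric space. In these situations the appropriate size is the \emph{two-sided norm}
\[
h_{\pm}(g)=\max\big(\|g\|,\|g^{-1}\|\big).
\]
Its balls are much smaller: one has $\alpha=\lfloor n^2/2\rfloor$ instead of $n^2-n$ (see \cite{Ma}). Counting gives a lower bound for $\eta(h_\pm)$ which is at most $2$, and \cite{KV} gives $2\leq\eta(h_\pm)\leq n$. The spectral method of Gorodnik and Nevo \cite{GN} applies to general norms. Even with a tempered spectrum, however, it needs a ball whose volume is the square of the index, which corresponds to an exponent close to $4$.

In this paper we determine $\eta(h_\pm)$ for all $n$. It does not depend on $n\geq 3$, and it lies strictly between the counting exponent and the spectral one.

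\subsection{Small lifts with small inverses}
Our first theorem is the upper bound.

\begin{theorem}\label{thm1}
Let $n\geq3$ and $q\geq2$. Every $x\in\SL_n(\Z/q\Z)$ has a lift $\gamma\in\SL_n(\Z)$ with
\[
\max\big(\|\gamma\|,\|\gamma^{-1}\|\big)\ll q^3(\log q)^7 .
\]
\end{theorem}

\textbf{Remarks:} The proof rests on the following observation. Write $n=a+b+1$. Then an $a\times(a+1)$ corner of $\gamma\in\SL_n(\Z)$ and a $b\times(b+1)$ corner of $\gamma^{-1}$ can be prescribed \emph{independently}, subject only to primitivity. On the big Bruhat cell these two corners determine $\gamma$ up to left and right multiplication by two abelian unipotent groups. For $a\approx b$ the corners and the two unipotent groups each contribute one factor $q$, both to $\gamma$ and to $\gamma^{-1}$.

The extreme case $b=0$ is the construction of Kamber and Varj\'u. Describing unipotent double cosets by corner data is familiar from the theory of Kloosterman sums, for instance from \cite{BFG} for $n=3$.

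For fixed $n$ the proof is a deterministic algorithm whose running time is polynomial in $\log q$. It does not need the factorization of $q$.

\subsection{Residue classes without small lifts}
Put
\[
N_k(g)=\|{\wedge^k g}\|=s_1(g)\cdots s_k(g),\qquad 1\leq k\leq n-1 .
\]
Thus $N_1(g)=\|g\|$ and $N_{n-1}(g)=\|g^{-1}\|$.

\begin{theorem}\label{thm2}
Let $n\geq3$ and $q=Mr$ with positive integers $M$ and $r$.

{\rm (a)} If $M\geq2$, there is a class in $\SL_n(\Z/q\Z)$ all of whose lifts satisfy $h_\pm(\gamma)\geq r^3/(2n)$.

{\rm (b)} If $M>n$, there is a class in $\SL_n(\Z/q\Z)$ such that for each lift $\gamma$ and each $1\leq j\leq n-1$, the $j$-th smallest of the numbers $N_1(\gamma),\dots,N_{n-1}(\gamma)$ is $\gg r^{j+1}$.
\end{theorem}

The proof uses a family of congruences for the characteristic polynomial of a matrix $\gamma\equiv I\pmod r$. Its extreme members, $r^2\mid\tr\gamma-n$ and $r^n\mid\det(\gamma-I)$, are classical; the first underlies \cite{LPS, SX} and the lower bounds in \cite{Sa, KV}. The auxiliary modulus $M$ keeps the relevant integers from vanishing. This device appears for $n=2$ in \cite{Sa} and in Sardari's work on Ramanujan graphs \cite{Sar}.

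Theorems \ref{thm1} and \ref{thm2}(a) together give our main result.

\begin{cor}\label{cor1}
For every $n\geq3$ we have $\eta(h_\pm)=3$. More precisely, $\Lambda_{h_\pm}(q)=q^{3+o(1)}$ along every sequence of moduli whose least prime factor is $q^{o(1)}$.
\end{cor}

The covering exponent of the two-sided norm is therefore $3/2$ for odd $n$ and $3n^2/(2n^2-2)$ for even $n\geq 4$. The second assertion covers a set of moduli of density one. It says nothing about prime moduli, for which we know only that the exponent lies between $2$ and $3$.

Part (b) of Theorem \ref{thm2} shows that the lifts of Kamber and Varj\'u are optimal for several other notions of size. One of them is
\[
V(g)=\prod_{i<j}\frac{s_i(g)}{s_j(g)}=\prod_{k=1}^{n-1}N_k(g)^2 ,
\]
which is comparable to the Haar measure of $\Omega g\Omega$ for a fixed compact neighbourhood $\Omega$ of ${\rm SO}(n)$. It involves no choice of representation, it has $\alpha=1$, and it is the size in which Golubev and Kamber \cite{GK} formulate the lifting problem.

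\begin{cor}\label{cor2}
For $n\geq3$ and $1\leq k\leq n-1$ we have
\[
\eta(N_k)=\min(k,n-k)+1,\qquad \eta(V)=(n-1)(n+2).
\]
In particular $\kappa(V)=(n+2)/(n+1)$.
\end{cor}

The last formula extends the value $4/3$ of Example 1. For the norm $\|g\|\,\|g^{-1}\|$ of the adjoint representation, our theorems place the exponent between $5$ and $6$.

\subsection{An application}
Let $o$ be the base point of $\mathcal H=\SL_n(\R)/{\rm SO}(n)$. For $1\leq\beta\leq\infty$ let $d_\beta$ be the invariant distance for which $d_\beta(o,go)$ is the $\ell^\beta$-norm of $(\log s_i(g))_i$. The case $\beta=2$ is the Riemannian distance and $\beta=\infty$ is Thompson's. Let $\Gamma(q)$ be the principal congruence subgroup. Since $\Gamma(q)\backslash\mathcal H$ is not compact, we measure its size by the diameter $D_\beta(q)$ of the fibre of
\[
\Gamma(q)\backslash\mathcal H\longrightarrow\SL_n(\Z)\backslash\mathcal H
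\]
above $o$.

\begin{prop}\label{prop3}
For $n\geq3$ and $1\leq\beta\leq\infty$ we have
\[
2n^{1/\beta}\leq\limsup_{q\to\infty}\frac{D_\beta(q)}{\log q}\leq 3n^{1/\beta}.
\]
Equality holds on the left for $\beta=1$ and on the right for $\beta=\infty$. For $n=3$ the limit superior is the $\ell^\beta$-norm of $(1,2,3)$.
\end{prop}

In the Riemannian case the constant therefore has order $\sqrt n$, while the lifts of Example 2 give a bound of order $n$.

\section{A sieve lemma and two consequences}

From now on we write $\LL=\log q$ and $H=q\LL^3$. In proving upper bounds we assume that $q$ is large in terms of $n$, since the remaining moduli affect only the implied constants.

Our only external input is Iwaniec's bound \cite{Iw} for Jacobsthal's function, in the following form: there is an absolute constant $K$ such that for every $m\geq1$, any $\lceil K(\log 2m)^2\rceil$ consecutive integers include one that is coprime to $m$.

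\begin{lemma}\label{sieve}
Let $F\in\Z[T_1,\dots,T_l]$ have degree at most one in each variable. Suppose that no prime divisor of $m\geq 1$ divides all coefficients of $F$. Then there are integers $0\leq t_i\ll(\log 2m)^2$ with $(F(t_1,\dots,t_l),m)=1$.
\end{lemma}

\begin{proof}
Write $F=F_0+T_lF_1$. For each prime $p\mid m$, there is at most one residue $t$ modulo $p$ for which the polynomial $F_0+tF_1$ is zero modulo $p$. By the Chinese remainder theorem, a single integer $t^*$ lies in all these exceptional classes. Choose $0\leq t_l\ll(\log2m)^2$ with $(t_l-t^*,m)=1$. Then $F_0+t_lF_1$ satisfies the hypothesis with one variable fewer, and we conclude by induction.
\end{proof}

Fix a decomposition $n=a+b+1$ with $a\geq1$ and $b\geq0$. For a commutative ring $R$ and $g\in\SL_n(R)$ we define two corners:
\begin{itemize}
\item $P(g)=(C,c)$ consists of the last $a$ rows and first $a+1$ columns of $g$;
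\item $P'(g)=(E,e)$ consists of the last $b$ rows and first $b+1$ columns of $g^{-1}$.
\end{itemize}
Here $C$ and $E$ are square and $c$ and $e$ are columns. For $b=0$ the second corner is empty and $\det E=1$. We say that $g$ is in \emph{general position} if $C$ and $E$ are invertible over $R$. By Jacobi's formula for the minors of an inverse matrix,
\begin{equation}\label{jacobi}
\det E=\pm\det\widehat C,
\end{equation}
where $\widehat C$ is the lower left $(a+1)\times(a+1)$ block of $g$.

\begin{lemma}\label{position}
For each $x\in\SL_n(\Z/q\Z)$ there is $\sigma\in\SL_n(\Z)$ with $h_\pm(\sigma)\ll\LL^4$ such that $\sigma x$ is in general position.
\end{lemma}

\begin{proof}
Represent $x$ by an integer matrix, and write its first $a+1$ columns as $\left(\begin{smallmatrix}A\\ \widehat C\end{smallmatrix}\right)$. For an $(a+1)\times b$ matrix $T$ of variables, $\det(\widehat C+TA)$ has degree at most one in each variable. Modulo a prime $p\mid q$ the rows of $A$ and $\widehat C$ span $\mathbb F_p^{a+1}$. Hence $\widehat C$ becomes invertible after adding suitable rows of $A$ to its rows, and the polynomial is not zero modulo $p$. By Lemma \ref{sieve}, left multiplication by some integer matrix $\left(\begin{smallmatrix}I_b&0\\T&I_{a+1}\end{smallmatrix}\right)$ with $\|T\|\ll\LL^2$ makes $\widehat C$ invertible modulo $q$.

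The first $a$ columns of $\widehat C$ now have rank $a$ modulo every $p\mid q$. By the same argument, we can make $C$ invertible modulo $q$ by adding multiples of row $b+1$ to the last $a$ rows, with multipliers $O(\LL^2)$. This does not change $\det\widehat C$. Each of the two operations has two-sided norm $O(\LL^2)$, so the lemma follows from \eqref{jacobi}.
\end{proof}

An integer $a\times(a+1)$ matrix is \emph{primitive} if its maximal minors have no common prime factor. Expanding along the first row, one sees that it then forms the last $a$ rows of a matrix in $\GL_{a+1}(\Z)$.

\begin{lemma}\label{primitive}
Let $1\leq a<n$, and let $(C_0,c_0)$ be an $a\times(a+1)$ matrix over $\Z/q\Z$ with $C_0$ invertible. Then it has a primitive integer lift $(C,c)$ with
\begin{equation}\label{shape}
\|C-HI_a\|\ll H/\LL,\qquad \|c\|\ll H/\LL .
\end{equation}
\end{lemma}

\begin{proof}
Start from the lift in which the diagonal entries of $C$ lie in $[H,H+q)$ and all other entries of $(C,c)$ lie in $[0,q)$. We shall change some off-diagonal entries, each at most once, by multiples of $q$ of size $O(q\LL^2)$. So \eqref{shape} holds at every stage. In particular the leading principal minors $\delta_0=1,\delta_1,\dots,\delta_a$ of $C$ always satisfy $1\leq\delta_k\leq q^{2n}$. Let $\delta_k^*$ be the largest divisor of $\delta_k$ coprime to $q$.

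We first arrange, for $k=1,\dots,a$ in turn, that $(\delta_k^*,\delta_{k-1}^*)=1$. For $k=1$ there is nothing to do. For $k\geq2$ add $qT_1$ and $qT_2$ to the entries in positions $(k,k-1)$ and $(k-1,k)$. This leaves $\delta_1,\dots,\delta_{k-1}$ unchanged. The minor $\delta_k$ becomes a polynomial of degree at most one in each of $T_1,T_2$. Its coefficient at $T_1T_2$ is $-q^2\delta_{k-2}$, which is coprime to $\delta_{k-1}^*$ by the previous step. Lemma \ref{sieve} with $m=\delta_{k-1}^*$ provides suitable values $T_1,T_2\ll\LL^2$.

Finally add $qT$ to the last entry of $c$, and let $\delta'$ be the maximal minor of $(C,c)$ that omits column $a$. It is linear in $T$ with leading coefficient $q\delta_{a-1}$, which is coprime to $\delta_a^*$. By Lemma \ref{sieve} we can achieve $(\delta',\delta_a^*)=1$ with $T\ll\LL^2$. Since $C_0$ is invertible, $\delta_a^*=\delta_a$, and so $(C,c)$ is primitive.
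\end{proof}

\section{Proof of Theorem \ref{thm1}}

Consider the abelian unipotent groups
\[
U=\left\{\begin{pmatrix}I_{b+1}&*\\0&I_a\end{pmatrix}\right\},\qquad
U'=\left\{\begin{pmatrix}I_{a+1}&*\\0&I_b\end{pmatrix}\right\}.
\]
Left multiplication by $U$ preserves the last $a$ rows, and right multiplication by $U'$ preserves the first $a+1$ columns. Applying the same reasoning to the inverse, we get
\[
P(ugv)=P(g),\qquad P'(ugv)=P'(g)\qquad(u\in U,\ v\in U').
\]
In general position, the two corners determine the double coset.

\begin{lemma}\label{bruhat}
Let $R$ be a commutative ring, and let $g\in\SL_n(R)$ be in general position, with $P(g)=(C,c)$ and $P'(g)=(E,e)$. Then $g\in U(R)\,\omega\,U'(R)$, where
\begin{equation}\label{omega}
\omega=\begin{pmatrix}0&-\mu E^{-1}e&E^{-1}\\0&\mu&0\\C&c&0\end{pmatrix},\qquad
\omega^{-1}=\begin{pmatrix}0&-\mu^{-1}C^{-1}c&C^{-1}\\0&\mu^{-1}&0\\E&e&0\end{pmatrix},
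\end{equation}
and $\mu=\pm\det E/\det C$ with a sign depending only on $a$ and $b$. The block rows of $\omega$ have sizes $b,1,a$ and its block columns have sizes $a,1,b$.
\end{lemma}

\begin{proof}
Since $C$ is invertible, we can use $U(R)$ to clear the entries above $C$, and then $U'(R)$ to clear the entries to the right of $(C,c)$. So we may assume that
\[
g=\begin{pmatrix}0&Y\\C&Z\end{pmatrix},\qquad
g^{-1}=\begin{pmatrix}-C^{-1}ZY^{-1}&C^{-1}\\Y^{-1}&0\end{pmatrix},
\]
with $Y\in\GL_{b+1}(R)$ and $Z=(c,0)$. Thus $(E,e)$ consists of the last $b$ rows of $Y^{-1}$. By Cramer's rule the lower left entry $\mu$ of $Y$ equals $\pm\det Y\det E$, which is a unit.

Subtract multiples of column $a+1$ of $g$ from the last $b$ columns so as to clear the rest of the last row of $Y$. This may create new entries to the right of $(C,c)$. We remove them using the first $a$ columns, which does not affect $Y$. Both operations belong to $U'(R)$. Now
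\[
Y=\begin{pmatrix}\xi&F\\ \mu&0\end{pmatrix},\qquad
Y^{-1}=\begin{pmatrix}0&\mu^{-1}\\F^{-1}&-\mu^{-1}F^{-1}\xi\end{pmatrix}.
\]
Comparing with $(E,e)$ gives $F=E^{-1}$ and $\xi=-\mu E^{-1}e$, which proves \eqref{omega}. The value of $\mu$ follows from $\det\omega=1$.
\end{proof}

Over the integers there is no compatibility condition between two primitive corners.

\begin{lemma}\label{free}
Let $P$ and $P'$ be primitive integer matrices of sizes $a\times(a+1)$ and $b\times(b+1)$. Then there is $\gamma_0\in\SL_n(\Z)$ with $P(\gamma_0)=P$ and $P'(\gamma_0)=P'$.
\end{lemma}

\begin{proof}
Choose $A\in\GL_{a+1}(\Z)$ whose last $a$ rows are $P$, and $B\in\GL_{b+1}(\Z)$ whose last $b$ rows are $P'$. If $b=0$, take $B=1$. Put
\[
\gamma_0=\begin{pmatrix}B^{-1}&0\\0&I_a\end{pmatrix}
\begin{pmatrix}1&0&0\\0&0&I_b\\0&I_a&0\end{pmatrix}
\begin{pmatrix}A&0\\0&I_b\end{pmatrix},
\]
so that
\[
\gamma_0^{-1}=\begin{pmatrix}A^{-1}&0\\0&I_b\end{pmatrix}
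\begin{pmatrix}1&0&0\\0&0&I_a\\0&I_b&0\end{pmatrix}
\begin{pmatrix}B&0\\0&I_a\end{pmatrix}.
\]
The last $a$ rows of $\gamma_0$ are $(P,0)$, and the last $b$ rows of $\gamma_0^{-1}$ are $(P',0)$. Changing the sign of the first row of $A$ if necessary, we get $\det\gamma_0=1$.
\end{proof}

We now apply Lemma \ref{bruhat} twice, first modulo $q$ and then over $\Q$.

\begin{lemma}\label{lift}
Let $x\in\SL_n(\Z/q\Z)$ be in general position. Then $x$ has a lift $\gamma=u\omega v\in\SL_n(\Z)$, where $u\in U(\Q)$ and $v\in U'(\Q)$ satisfy $h_\pm(u),h_\pm(v)\ll q$, and
\begin{equation}\label{omegabound}
\|\omega\|\ll H+H^{b-a},\qquad\|\omega^{-1}\|\ll H+H^{a-b}.
\end{equation}
\end{lemma}

\begin{proof}
Lift $P(x)$ and $P'(x)$ to primitive integer matrices $(C,c)$ and $(E,e)$ by Lemma \ref{primitive}. Let $\gamma_0\in\SL_n(\Z)$ have these corners, as in Lemma \ref{free}. Modulo $q$, the matrices $x$ and $\gamma_0$ are in general position and have the same corners. By Lemma \ref{bruhat} they lie in the same double coset of $U(\Z/q\Z)$ and $U'(\Z/q\Z)$. Elements of these two groups lift to $U(\Z)$ and $U'(\Z)$. Hence $x$ has a lift $\gamma_1\in U(\Z)\gamma_0U'(\Z)$, and its corners are again $(C,c)$ and $(E,e)$.

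By Lemma \ref{bruhat} over $\Q$ we have $\gamma_1=u_1\omega v_1$ with $u_1\in U(\Q)$, $v_1\in U'(\Q)$ and $\omega$ as in \eqref{omega}. The group law of $U$ and $U'$ is addition of the off-diagonal blocks. Multiplying $\gamma_1$ on the left by an element of $U(\Z)\cap\Gamma(q)$ and on the right by an element of $U'(\Z)\cap\Gamma(q)$, we can move all entries of these blocks of $u_1$ and $v_1$ into $[0,q)$. The result is a lift $\gamma=u\omega v$ of $x$ with $h_\pm(u),h_\pm(v)\ll q$.

It remains to estimate $\omega$. From \eqref{shape} we obtain
\[
\|(C,c)\|\ll H,\qquad\|C^{-1}\|\ll H^{-1},\qquad\|C^{-1}c\|\ll1,\qquad\det C\asymp H^a,
\]
and likewise for $(E,e)$ with $b$ in place of $a$. Thus $|\mu|\asymp H^{b-a}$, and \eqref{omegabound} follows from \eqref{omega}.
\end{proof}

To prove Theorem \ref{thm1}, take $a=\lceil(n-1)/2\rceil$ and $b=\lfloor(n-1)/2\rfloor$. Since $|a-b|\leq1$, the bounds \eqref{omegabound} give $h_\pm(\omega)\ll H$. Given $x$, choose $\sigma$ by Lemma \ref{position}, and let $\gamma$ be the lift of $\sigma x$ from Lemma \ref{lift}. Then $\sigma^{-1}\gamma$ is a lift of $x$, and
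\[
h_\pm(\sigma^{-1}\gamma)\ll\LL^4\cdot q\cdot H\cdot q=q^3\LL^7,
\]
as required.

\section{Proof of Theorem \ref{thm2}}

For an $n\times n$ matrix $X$ write $\tau_k(X)=\tr(\wedge^kX)$. For $\gamma\in\SL_n(\R)$ we have
\[
\tau_0(\gamma)=\tau_n(\gamma)=1,\qquad \tau_{n-1}(\gamma)=\tr\gamma^{-1},\qquad|\tau_k(\gamma)|\leq\binom nkN_k(\gamma).
\]
For integers $s,t\geq0$ with $1\leq s+t\leq n-1$ define
\[
\Phi_{s,t}(\gamma)=\sum_{k=0}^n(-1)^{n-k}\binom{k-s-1}{n-1-s-t}\tau_k(\gamma),
\]
where the binomial coefficient is read as a polynomial in its upper entry. It vanishes for $s<k<n-t$. Therefore
\begin{equation}\label{phibound}
|\Phi_{s,t}(\gamma)|\ll\max\big\{N_k(\gamma):1\leq k\leq s\ \text{ or }\ n-t\leq k\leq n-1\big\},
\end{equation}
because every $N_k(\gamma)$ is at least $1$. For $s=t=1$ the terms $k=0$ and $k=n$ cancel, and we find
\begin{equation}\label{phi11}
\Phi_{1,1}(\gamma)=\tr\gamma-\tr\gamma^{-1}.
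\end{equation}

\begin{lemma}\label{congruence}
Let $\gamma=I+rX$ and $j=s+t$. Then $\Phi_{s,t}(\gamma)=r^{j+1}\Psi_{s,t}(X)$, where
\[
\Psi_{s,t}(X)=\tau_{j+1}(X)+\sum_{i=j+2}^n\binom{i-s-1}{t}r^{i-j-1}\tau_i(X).
\]
\end{lemma}

\begin{proof}
Since $z\gamma-I=(z-1)I+zrX$, expanding $z^{-s-1}\det(z\gamma-I)$ in two ways gives
\[
\sum_{k=0}^n(-1)^{n-k}z^{k-s-1}\tau_k(\gamma)=\sum_{i=0}^n(z-1)^{n-i}z^{i-s-1}r^i\tau_i(X).
\]
Compare the coefficients of $(z-1)^{n-1-j}$ in the Taylor expansions at $z=1$. On the left we get $\Phi_{s,t}(\gamma)$. On the right the terms with $i\leq j$ contribute nothing. A term with $i\geq j+1$ contributes $r^i\tau_i(X)$ times $\binom{i-s-1}{i-j-1}=\binom{i-s-1}{t}$.
\end{proof}

Let $X_0$ be an integer matrix with $\det(I+rX_0)=1$, and let $x$ be the class of $I+rX_0$ modulo $q=Mr$. Every lift of $x$ has the form $\gamma=I+rX$ with $X\equiv X_0\pmod M$. Since $\Psi_{s,t}$ is a polynomial with integer coefficients in the entries of $X$, Lemma \ref{congruence} shows that
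\begin{equation}\label{liouville}
M\nmid\Psi_{s,t}(X_0)\quad\Longrightarrow\quad|\Phi_{s,t}(\gamma)|\geq r^{s+t+1}\ \text{ for every lift $\gamma$ of $x$.}
\end{equation}

For part (a) let $X_0$ have the block
\[
\begin{pmatrix}0&0&1\\1&0&0\\0&1&-r^2\end{pmatrix}
\]
in its upper left corner and zeros elsewhere. Then $\tau_1(X_0)=-r^2$ and $\tau_3(X_0)=1$, and $\tau_i(X_0)=0$ for all other $i\geq1$. Hence $\det(I+rX_0)=1$ and $\Psi_{1,1}(X_0)=1$. By \eqref{phi11} and \eqref{liouville}, every lift satisfies
\[
r^3\leq|\tr\gamma-\tr\gamma^{-1}|\leq2n\,h_\pm(\gamma).
\]

For part (b) we take $X_0$ to be a companion matrix, so that the integers $\tau_i=\tau_i(X_0)$ can be prescribed. We choose $\tau_n,\tau_{n-1},\dots,\tau_2$ in this order. When $\tau_{j+1}$ is to be chosen, there are $j+1\leq n$ pairs $(s,t)$ with $s+t=j$. For each of them, the condition $M\nmid\Psi_{s,t}(X_0)$ excludes one residue class of $\tau_{j+1}$ modulo $M$. As $M>n$, an admissible value exists. Finally we put $\tau_1=-\sum_{i\geq2}r^{i-1}\tau_i$, which gives $\det(I+rX_0)=1$. Now \eqref{liouville} applies to all pairs $(s,t)$.

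Let $\gamma$ be a lift of $x$. The ratios $N_k(\gamma)/N_{k-1}(\gamma)=s_k(\gamma)$ are non-increasing, so the sequence $N_1(\gamma),\dots,N_{n-1}(\gamma)$ is unimodal. Its $j$ smallest terms can therefore be taken to be the first $s$ and the last $t$ terms, for some $s+t=j$. By \eqref{phibound} and \eqref{liouville}, the largest of these is $\gg r^{j+1}$. This proves Theorem \ref{thm2}.

\section{Exterior powers and diameters}

\subsection{Proof of Corollary \ref{cor2}}
Every $x\in\SL_n(\Z/q\Z)$ has a lift with
\begin{equation}\label{KV}
N_k(\gamma)\leq q^{k+1+o(1)}\qquad(1\leq k\leq n-1).
\end{equation}
This follows from \cite{KV}, and also from Lemma \ref{lift} with $a=n-1$ and $b=0$. In that case $U'$ is trivial and $\|\omega\|\ll H$. So the first row of $u\omega$ is $O(qH)$, the other rows are $O(H)$, and every $k\times k$ minor is $O(qH^k)$. The matrix $\sigma$ of Lemma \ref{position} costs only a power of $\LL$.

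From \eqref{KV} we get $\eta(N_k)\leq k+1$. Applying it to $x^{-1}$ and using $N_k(\gamma)=N_{n-k}(\gamma^{-1})$, we also get $\eta(N_k)\leq n-k+1$. Moreover
\[
\eta(V)\leq2\sum_{k=1}^{n-1}(k+1)=(n-1)(n+2).
\]

For the lower bounds let $q$ run through the multiples of $M=n+1$, and let $\gamma$ be any lift of the class in Theorem \ref{thm2}(b). Multiplying the bounds for all $j$ gives $V(\gamma)\gg q^{(n-1)(n+2)}$. By unimodality, $N_k(\gamma)$ is the largest of the first $k$ terms or the largest of the last $n-k$ terms of the sequence. Hence $N_k(\gamma)\gg q^{\min(k,n-k)+1}$.

\subsection{Proof of Proposition \ref{prop3}}
Since $\Gamma(q)$ is normal in $\SL_n(\Z)$, we have
\[
D_\beta(q)=\max_x\ \min_{\gamma\equiv x\ (\mathrm{mod}\ q)}d_\beta(o,\gamma o).
\]
At the two endpoints,
\[
d_\infty(o,\gamma o)=\log h_\pm(\gamma),\qquad d_1(o,\gamma o)=2\log\max_kN_k(\gamma).
\]
So the limit superior is $3$ for $\beta=\infty$, by Corollary \ref{cor1}. It is $2n$ for $\beta=1$, by \eqref{KV} and the case $j=n-1$ of Theorem \ref{thm2}(b). The general bounds follow from $n^{1/\beta-1}d_1\leq d_\beta\leq n^{1/\beta}d_\infty$.

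Now let $n=3$, and put $y(\gamma)=(\log s_i(\gamma)/\log q)_i$. For the lifts in \eqref{KV}, the vector $y(\gamma)$ is majorized by $(1+o(1))(2,1,-3)$. For every lift of the class in Theorem \ref{thm2}(b) with $M=4$, it majorizes $(1-o(1))(2,1,-3)$ or $(1-o(1))(3,-1,-2)$. The $\ell^\beta$-norm is monotone under majorization, and the last assertion follows.

\section{Appendix: the symplectic group}

The same argument applies to the symplectic group, where $\|\gamma^{-1}\|=\|\gamma\|$. Here our upper and lower bounds do not match, and we do not know the true exponent for $n\geq2$.

\begin{prop}
Let $q\geq2$. Every $x\in\Sp_{2n}(\Z/q\Z)$ has a lift $\gamma\in\Sp_{2n}(\Z)$ with $\|\gamma\|\ll q^3(\log q)^2$. If $q$ is even, there is a class all of whose lifts have norm $\gg q^2$.
\end{prop}

\begin{proof}
Write $x=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, so that $A^\top C=C^\top A$. We first make $C$ invertible. Let $p\mid q$ be prime, and let the rows $C_j$ with $j\in J$ form a basis of the row space of $C$ modulo $p$. We claim that the rows $C_j$ $(j\in J)$ and $A_i$ $(i\notin J)$ are independent modulo $p$. If a column vector $w$ is annihilated by all of them, then $Cw=0$, and
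\[
\sum_{j\in J}(Aw)_jC_j^\top=C^\top Aw=A^\top Cw=0 .
\]
Hence $Aw=0$, and so $w=0$. Consequently, for a diagonal matrix $T$ of variables, the coefficient of $\prod_{i\notin J}T_{ii}$ in $\det(C+TA)$ is not divisible by $p$. By Lemma \ref{sieve}, after left multiplication by some $\left(\begin{smallmatrix}I&0\\T&I\end{smallmatrix}\right)$ of norm $O(\LL^2)$ we may assume that $C$ is invertible modulo $q$.

Lift $C$ to an integer matrix with entries in $[0,q)$, add $2nqI_n$, and call the result $C$ again. Then $\|C\|\ll q$ and $\|C^{-1}\|\ll1/q$. Write $C=W_1\Delta W_2$ with $W_1,W_2\in\GL_n(\Z)$ and $\Delta$ diagonal. The matrix
\[
\diag(W_1^{-\top},W_1)\begin{pmatrix}I&0\\ \Delta&I\end{pmatrix}\diag(W_2,W_2^{-\top})\in\Sp_{2n}(\Z)
\]
has lower left block $C$. Over any commutative ring, a symplectic matrix with invertible lower left block has the Bruhat decomposition
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}I&S\\0&I\end{pmatrix}\begin{pmatrix}0&-C^{-\top}\\C&0\end{pmatrix}\begin{pmatrix}I&S'\\0&I\end{pmatrix}
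\]
with symmetric $S=AC^{-1}$ and $S'=C^{-1}D$. As in the proof of Lemma \ref{lift}, we apply this modulo $q$ to find a lift of $x$ with lower left block $C$. We then apply it over $\Q$ and reduce the entries of $S$ and $S'$ into $[0,q)$. The resulting lift has norm $O(q^3)$, which proves the upper bound.

For the lower bound let $q=2r$. Embed $I+r\left(\begin{smallmatrix}0&-1\\1&-r\end{smallmatrix}\right)\in\SL_2(\Z)$ into $\Sp_{2n}(\Z)$ along one hyperbolic plane, and let $x$ be its class. For a lift $\gamma=I+rX$, the equation $\det\gamma=1$ gives
\[
2n-\tr\gamma=r^2\sum_{i\geq2}r^{i-2}\tau_i(X).
\]
The sum is odd, so $\|\gamma\|\gg q^2$.
\end{proof}

\end{document}
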